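\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat\sigma}

\begin{document}

\title{A second main term for zeros of the Riemann zeta function\\
with fractional parts in a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ford and Zaharescu conjectured that the number of ordinates $\g\le T$ of zeros of $\zeta(s)$
for which $\al\g$ lies in a given interval modulo one has a second main term of size $T$.
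The Riemann Hypothesis yields only an error term of the same size. We prove
unconditionally that the corresponding formula for the points
$\frac{\g}{2\pi}(\log p_1,\dots,\log p_r)$ is true for almost every ball in every dimension
$r\ge2$. For $r\ge3$ it is true for almost every congruent copy of any convex body, and a power
of $\log T$ is saved. In dimension one we obtain the formula in mean square for almost all primes.
We also treat general $L$-functions.
\end{abstract}

\section{Introduction and Statement of Results}

Let $\rho=\beta+i\g$ run over the non-trivial zeros of $\zeta(s)$, with multiplicity, and let
$N(T)\sim\frac{T}{2\pi}\log T$ count those with $0<\g\le T$. This paper concerns the
distribution of the points $\g\al$ in the torus $\T^r=\R^r/\Z^r$, where $\al\in\R^r$ is a
fixed vector whose coordinates are linearly independent over $\Q$. These points are uniformly
distributed \cite{Hl}, but they have a bias of lower order which comes from the primes. To
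describe it, put $e(y)=e^{2\pi iy}$, put $x_m=e^{2\pi m\cdot\al}$ for $m\in\Z^r$, and set
\begin{equation}\label{g}
g_\al(x)=-\frac1\pi\,\Re\sum_{m\cdot\al>0}\frac{\Lambda(x_m)}{\sqrt{x_m}}\,e(-m\cdot x),
\end{equation}
where $\Lambda$ vanishes off the prime powers. At most $r$ primes contribute, so the series
converges absolutely. The formula
\begin{equation}\label{smooth}
\sum_{0<\g\le T}f(\g\al)=N(T)\int_{\T^r}f+T\int_{\T^r}fg_\al+o(T)
\end{equation}
was proved for $r=1$ and $f\in C^2(\T)$ by Ford and Zaharescu \cite{FZ}. Ford, Meng and
Zaharescu \cite{FMZ} extended it to $r\ge2$, under a Diophantine condition on $\al$, for $f$ with
$\widehat f(m)\ll|m|^{-r-2-\eps}$.

To count zeros one needs \eqref{smooth} for indicator functions. For a bounded Borel set
$\Omega\subset\R^r$, let $N_\al(\Omega,T)$ be the number of pairs $(\rho,n)$ with $0<\g\le T$,
$n\in\Z^r$ and $\g\al+n\in\Omega$, and write
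\begin{equation}\label{E}
N_\al(\Omega,T)=|\Omega|\,N(T)+T\int_\Omega g_\al(x)\,dx+E_\al(\Omega,T).
\end{equation}

\begin{conjecture}[\cite{FZ}; Conjecture 1 of \cite{FSZ}]
If $r=1$ and $\al>0$, then $E_\al(\Omega,T)=o(T)$ uniformly for intervals $\Omega$ of length at
most $1$.
\end{conjecture}

Ford, Soundararajan and Zaharescu \cite{FSZ} showed that the Riemann Hypothesis (RH) gives
$|E_\al(\Omega,T)|\le(\al/2+o(1))T$ for intervals. They deduced the Conjecture from RH together
with either a strengthened pair correlation conjecture or a hypothesis on primes in short
intervals. The difficulty is that an indicator function involves the sums
$\sum_{0<\g\le T}x^{i\g}$ with $x>T^2$, where RH gives no cancellation. As far as we know, the
second term in \eqref{E} has not been separated from the error term for any non-trivial set, in
any case where $g_\al\neq0$, even on RH.

We do this unconditionally in every dimension $r\ge2$. Call $\al\in\R^r$ \emph{logarithmic} if its
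coordinates are linearly independent over $\Q$ and each $2\pi\al_i$ is a rational linear combination
of logarithms of primes. The basic example is $\al=\frac1{2\pi}(\log p_1,\dots,\log p_r)$ with distinct
primes $p_i$, for which $g_\al(x)=\sum_i g_{\al_i}(x_i)$. A convex body is a compact convex set with
non-empty interior.

\begin{theorem}\label{t1}
Let $r\ge3$, let $\al\in\R^r$ be logarithmic, and let $\Omega\subset\R^r$ be a convex body. For
almost every $(\vartheta,x)\in SO(r)\times\R^r$ and every $\eps>0$,
$$
N_\al(\vartheta\Omega+x,T)=|\Omega|\,N(T)+T\int_{\vartheta\Omega+x}g_\al
+O\Big(\frac{T}{(\log T)^{1/2-\eps}}\Big)\qquad(T\to\infty).
$$
On RH the error term is $O(T(\log T)^{1-r/2+\eps})$. The implied constants may depend on
$\vartheta$ and $x$.
\end{theorem}

For a curved body no rotation is needed, and the exceptional set is much smaller.

\begin{theorem}\label{t2}
Let $r\ge3$, let $\al\in\R^r$ be logarithmic, and let $\Omega\subset\R^r$ be a convex body whose
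boundary is smooth and has everywhere positive Gaussian curvature. Then
$E_\al(\Omega+x,T)=o(T)$ for all $x\in\R^r$ outside a set of Hausdorff dimension at most $2$.
\end{theorem}

The plane is the borderline case for these arguments. We settle it for discs by using local
smoothing for the wave equation.

\begin{theorem}\label{t3}
Let $\al\in\R^2$ be logarithmic. For almost every $(x,R)\in\R^2\times(0,\infty)$, the disc
$B(x,R)$ with centre $x$ and radius $R$ satisfies $E_\al(B(x,R),T)=o(T)$.
\end{theorem}

\noindent{\bf Remarks.}
We prove no cancellation in any single sum $\sum x_m^{i\g}$ with $x_m>T^2$. Instead we use
that the numbers $m\cdot\al$ with $|m|\le M$ are well spaced and lie in an interval of length
$O(M)$. Hence the sum of the squares of these $M^r$ sums obeys a bound whose order does not depend on $r$
(Lemma \ref{main}). The Fourier transform of a ball, on the other hand, is spread over all
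$M^r$ frequencies. Averaging over the position of a body goes back to Kendall's work \cite{Ke} on
lattice points.

\medskip
We do not prove the Conjecture itself. Applied to a single point, it implies that $\zeta(s)\ne0$ at
almost all points of any arithmetic progression on the critical line, a problem studied by Li and
Radziwi\l\l\ \cite{LR}. However, the method gives two results in dimension one on average over the
interval. For $\al>0$ define the mean square sizes of the error term and of the second main term by
$$
\EE_\al(T)^2=\int_0^1\!\!\int_0^1E_\al([x,x+y),T)^2\,dx\,dy,\qquad
\GG_\al(T)^2=\int_0^1\!\!\int_0^1\Big(T\int_x^{x+y}g_\al\Big)^2dx\,dy .
$$

\begin{theorem}\label{t4}
Let $\al_p=\frac{\log p}{2\pi}$ and $P=\exp((\log T)^{1/4})$. Unconditionally,
$$
\sum_{p\le P}\frac1p\Big(\frac{\EE_{\al_p}(T)}{\GG_{\al_p}(T)}\Big)^2\ll1 .
$$
\end{theorem}

Thus the primes $p\le P$ with $\EE_{\al_p}(T)>\eps\,\GG_{\al_p}(T)$ have sum of reciprocals
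$O(\eps^{-2})$, while $\sum_{p\le P}1/p\sim\frac14\log\log T$. For an individual $\al$, the original
form of Montgomery's conjecture \cite{Mo} is enough. It asserts that for every fixed $A>1$,
\begin{equation}\label{PC}
\sum_{0<\g,\g'\le T}\frac{4x^{i(\g-\g')}}{4+(\g-\g')^2}\sim N(T)\qquad\text{uniformly for }T\le x\le T^A.
\end{equation}

\begin{theorem}\label{t5}
RH and \eqref{PC} imply that $\EE_\al(T)=o(T)$ for every $\al>0$.
\end{theorem}

Theorems \ref{t1}--\ref{t5} are proved in Section 2. Section 3 extends Theorems \ref{t1} and
\ref{t2} to the Selberg class.

\section{Proof of Theorems \ref{t1}--\ref{t5}}

Throughout, $T$ is large, $L=\log T$ and $\ell=\log\log T$. Put
$S(t)=N(t)-\frac t{2\pi}\log\frac t{2\pi e}$ for $t>0$. This differs from the usual
$\frac1\pi\arg\zeta(\frac12+it)$ by $O(1)$ almost everywhere, and $S(t)\ll\log(t+2)$. Integration by parts gives, for any
interval $I=(t_1,t_2]\subset(0,T]$ and real $u\ne0$,
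\begin{equation}\label{parts}
\sum_{\g\in I}e^{-iu\g}=iu\int_IS(t)e^{-iut}\,dt+O\big(L(1+|u|^{-1})\big).
\end{equation}
We use two unconditional theorems of Selberg \cite{Se}:
\begin{gather}
\int_0^T|S(t)|^{2k}\,dt\ll T\ell^k\qquad(k=1,2),\label{mom}\\
\#\{\rho:\ 0<\g\le T,\ \beta>\tfrac12+v\}\ll T^{1-v/4}L\qquad(v\ge0).\label{dens}
\end{gather}
We need Landau's formula in the uniform form of \cite[Lemma 1]{FZ}. For $x,T>1$, if $n_x$ is the
prime power nearest to $x$, then
\begin{equation}\label{Landau}
\sum_{0<\g\le T}x^\rho=-\frac{\Lambda(n_x)}{2\pi}\int_0^T(x/n_x)^{it}\,dt
+O\Big(x\log^2(2xT)+\frac{\log 2T}{\log x}\Big).
\end{equation}
Finally, let $\mathcal U$ be a finite set of reals which are at least $1/H$ apart, and let $W$ be supported in an
interval of length $2H$. The dual form of the mean value theorem of Montgomery and Vaughan
\cite{MV} gives
\begin{equation}\label{LS}
\sum_{u\in\mathcal U}\Big|\int W(t)e^{-iut}\,dt\Big|^2\ll H\int|W(t)|^2\,dt .
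\end{equation}

Write $u_m=2\pi m\cdot\al$ and $\lambda(u)=-\frac1{2\pi}\Lambda(e^{|u|})e^{-|u|/2}$, so that
$g_\al(x)=\sum_{m\ne0}\lambda(u_m)e(m\cdot x)$. To an interval $I$ of heights attach the signed
measure on $\T^r$
$$
\sigma_I=\sum_{\g\in I}(\delta_{\g\al}-dx)-|I|\,g_\al(x)\,dx .
$$
Its Fourier coefficients are $\hs_I(0)=0$ and
$$
\hs_I(m)=\sum_{\g\in I}e^{-iu_m\g}-|I|\lambda(u_m)\qquad(m\ne0).
$$
For a bounded, compactly supported Borel function $f$ on $\R^r$, let $\sigma_I(f;x)$ be the integral of
$y\mapsto\sum_{n\in\Z^r}f(y+n-x)$ against $\sigma_I$. As a function of $x\in\T^r$ it has Fourier
coefficients $\widehat f(-m)\hs_I(m)$. Also $E_\al(\Omega+x,t)=\sigma_{(0,t]}(\one_\Omega;x)$.

Until the end of the proof of Theorem \ref{t3}, $r\ge2$ and $\al$ is logarithmic. Constants may
depend on $\al$ and $\Omega$. By Baker's theorem (see \cite{BW}) there is a $\mu>0$ with
\begin{equation}\label{Baker}
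|u_m|\gg|m|^{-\mu}\qquad(m\ne0).
\end{equation}
In order to control all heights up to $T$ at once, we cut $(0,T]$ into $K=\lceil L^{r+1}\rceil$ intervals
$I_k=((k-1)H,kH]$, where $H=T/K$. Each contains $O(HL)$ ordinates. Write $\sigma_k=\sigma_{I_k}$. For an
array $a=(a_k(m))$ put
$$
\|a\|_M^2=\frac K{T^2}\sum_{k=1}^K\ \sum_{0<|m|\le M}|a_k(m)|^2,
\qquad\text{and let}\quad Q(M)=\|(\hs_k(m))\|_M^2 .
$$
Trivially $Q(M)\ll M^rL^2$. The following estimate is the basis of the paper.

\begin{lemma}\label{main}
For $1\le M\le L^{r+2}$ we have
$$
Q(M)\ll\min\Big(M^2\ell,\ \frac{M^4\ell^4}{L^2}\Big).
$$
On RH there is a $c>0$ such that $Q(M)\ll1/T$ for $M\le cL$.
\end{lemma}

\begin{proof}
By \eqref{Baker}, the $u_m$ with $|m|\le M$ are at least $L^{-O(1)}\ge1/H$ apart, so \eqref{LS}
applies to them. By \eqref{parts},
\begin{equation}\label{high}
\hs_k(m)=iu_m\int_{I_k}S(t)e^{-iu_mt}\,dt-H\lambda(u_m)+O(L^{O(1)}).
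\end{equation}
Since $\sum_m\lambda(u_m)^2<\infty$ and $KH=T$, we obtain from \eqref{LS} and \eqref{mom}
$$
Q(M)\ll\frac K{T^2}M^2H\int_0^TS(t)^2\,dt+1\ll M^2\ell .
$$

For small $M$ we use Landau's formula. There is a fixed integer $q\ge1$ such that each $x_m^q$ is rational, with
numerator and denominator at most $e^{O(|m|)}$. Let $x=e^{|u_m|}$ with $0<|m|\le M$. Since
$n_x\le2x$, either $x=n_x$ or $|\log(x/n_x)|\ge e^{-O(M)}$. Put $\delta=\beta-\frac12$. The zeros
are symmetric under $\rho\mapsto1-\bar\rho$, which fixes $\g$ and changes the sign of $\delta$.
So \eqref{Landau} and its complex conjugate give
$\sum_{\g\in I_k}\cosh(\delta u_m)e^{-iu_m\g}=H\lambda(u_m)+O(e^{O(M)}L^2)$. That is,
\begin{equation}\label{low}
\hs_k(m)=-\sum_{\g\in I_k}\big(\cosh(\delta u_m)-1\big)e^{-iu_m\g}+O(e^{O(M)}L^2).
\end{equation}
If $M\le cL$ with $c$ small, the error term contributes $O(1/T)$ to $Q(M)$. This proves the
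assertion on RH.

It remains to prove $Q(M)\ll M^4\ell^4/L^2$. We may assume $M\le L/\ell^{3/2}$, since otherwise this follows
from the first bound. The sum in \eqref{low} was bounded for each $m$ separately in \cite{FZ} by
means of \eqref{dens}; we need a bound on average. Let $U=\max(1,2\pi|\al|)M$, so that
$|u_m|\le U\le L/8$, and let $\eta=D\ell/L$ with $D=8r+20$. By \eqref{dens} and partial summation,
$$
\sum_{\substack{0<\g\le T\\|\delta|>\eta}}\cosh(\delta u_m)\le
2\sum_{\substack{0<\g\le T\\ \delta>\eta}}T^{\delta/8}\ll T^{1-\eta/8}L=TL^{1-D/8}.
$$
Hence the zeros with $|\delta|>\eta$ contribute $\ll KM^rL^{2-D/4}\ll L^{-2}$ to $Q(M)$.

For the other zeros we use a device of Gallagher \cite{Ga}. Let $w_\rho$ be any weights with
$|w_\rho|\le1$. Put $h=1/U$ and
$$
a_k(m)=\sum_{\g\in I_k}w_\rho e^{-iu_m\g},\qquad
W_k(t)=\frac1h\sum_{\substack{\g\in I_k\\ t<\g\le t+h}}w_\rho .
$$
Then $\int W_k(t)e^{-iu_mt}dt=a_k(m)\cdot\frac1h\int_0^he^{iu_mv}dv$, and the last factor has modulus
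at least $\frac12$. Therefore \eqref{LS} gives
\begin{equation}\label{Gal}
\|a\|_M^2\ll\frac1T\sum_k\int|W_k|^2\le\frac1{Th^2}\int_{-1}^T\big(N(t+h)-N(t)\big)^2dt ,
\end{equation}
where $N(t)=0$ for $t\le0$. The integrand vanishes for $t\le1$, and for $t>1$ we have
$N(t+h)-N(t)\ll hL+|S(t+h)|+|S(t)|$. So \eqref{mom} gives $\|a\|_M^2\ll L^2+M^2\ell\ll L^2$. Now expand
$$
\cosh(\delta u_m)-1=\sum_{n\ge1}\frac{(\eta u_m)^{2n}}{(2n)!}\Big(\frac\delta\eta\Big)^{2n}.
$$
For the $n$th term take $w_\rho=(\delta/\eta)^{2n}$ if $|\delta|\le\eta$, and $w_\rho=0$
otherwise. Since $\eta U\le1$, the triangle inequality for $\|\cdot\|_M$ shows that the zeros with
$|\delta|\le\eta$ contribute $\ll(\eta U)^2L\ll M^2\ell^2/L$ to $Q(M)^{1/2}$.
\end{proof}

In what follows $M$ runs over the powers of two, $M=1,2,4,\dots$.

\bigskip
\noindent\emph{Proof of Theorem \ref{t1}.}
Any interval $(0,t]$ with $t\le T$ is a union of some of the $I_k$ and an interval of length at most
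$H$. By Cauchy's inequality,
$$
\sup_{t\le T}E_\al(\vartheta\Omega+x,t)^2\ll K\sum_{k}|\sigma_k(\one_{\vartheta\Omega};x)|^2+(HL)^2 .
$$
Brandolini, Hofmann and Iosevich \cite{BHI} proved that every convex body satisfies
$$
\int_{SO(r)}|\widehat{\one_{\vartheta\Omega}}(\xi)|^2\,d\vartheta\ll|\xi|^{-r-1}.
$$
Parseval's identity in $x$ therefore gives
\begin{equation}\label{var}
\frac1{T^2}\int_{SO(r)}\int_{\T^r}\sup_{t\le T}E_\al(\vartheta\Omega+x,t)^2\,dx\,d\vartheta
\ll\sum_M\frac{Q(M)}{M^{r+1}}+L^{-2r}.
\end{equation}
The terms with $M>L^{r+2}$ contribute $O(L^{-r})$, by the trivial bound. By Lemma \ref{main}, for
$r\ge3$ the other terms contribute
$$
\ll\frac{\ell^4}{L^2}\sum_{M\le L}M^{3-r}+\ell\sum_{M>L}M^{1-r}\ll\frac{\ell^5}{L^2}.
$$
So the set of $(\vartheta,x)\in SO(r)\times\T^r$ on which
$\sup_{t\le T}|E_\al(\vartheta\Omega+x,t)|>TL^{-1/2+\eps}$ has measure $O(\ell^5L^{-1-2\eps})$. This is
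summable over $T=2^n$. The Borel--Cantelli lemma, applied for a sequence of $\eps$ tending to $0$,
gives the first assertion. On RH the right side of \eqref{var} is $O(\ell L^{1-r})$, and the same
argument applies with the threshold $TL^{1-r/2+\eps}$.\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{t2}.}
We may assume that $0$ is an interior point of $\Omega$. The hypothesis on the boundary implies
$\widehat{\one_\Omega}(\xi)\ll|\xi|^{-(r+1)/2}$ (see \cite{He}). Fix a smooth $\phi\ge0$ with integral $1$
and support in $\Omega\cap(-\Omega)$. Put
$$
\kappa=\frac1{L\ell},\qquad\phi_\kappa(y)=\kappa^{-r}\phi(y/\kappa),\qquad
f_\pm=\one_{(1\pm\kappa)\Omega}*\phi_\kappa .
$$
By convexity $f_-\le\one_\Omega\le f_+$, and $\int(f_+-f_-)\ll\kappa$. Since $g_\al$ is bounded, it follows that
$$
\sup_{t\le T}|E_\al(\Omega+x,t)|\ll\sum_\pm\sum_k|\sigma_k(f_\pm;x)|+T/\ell .
$$
Fix a smooth $\psi$, supported in $\frac12\le|\xi|\le2$, with $\sum_M\psi(\xi/M)=1$ for $|\xi|\ge1$. Put
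$$
F_{k,M}(f;x)=\sum_m\psi(m/M)\widehat f(-m)\hs_k(m)e(m\cdot x),\qquad
V_M(f;x)=\sum_k|F_{k,M}(f;x)| .
$$
As $\widehat\phi$ decays rapidly, the trivial bound for $\hs_k(m)$ shows that
$\sum_{M>L^2}V_M(f_\pm;x)\ll T/L$. There are $O(\ell)$ other values of $M$. Hence
\begin{equation}\label{crit}
V_M(f_\pm;x)\le T/\ell^2\ \text{ for both signs and all }M\le L^2\quad\Longrightarrow\quad
\sup_{t\le T}|E_\al(\Omega+x,t)|\ll T/\ell .
\end{equation}

Divide $\T^r$ into $M^r$ cubes $C$ of side $1/M$. Sobolev's inequality on $C$ reads
$$
\sup_C|F|^2\ll M^r\sum_{|\nu|\le r}M^{-2|\nu|}\int_C|\partial^\nu F|^2 .
$$
If $F$ is a trigonometric polynomial with frequencies $|m|\le2M$, then summing over $C$ gives
$\sum_C\sup_C|F|^2\ll M^r\|F\|_2^2$. Therefore
$$
\sum_C\sup_{x\in C}V_M(f_\pm;x)^2\ll KM^r\sum_k\|F_{k,M}(f_\pm;\cdot)\|_2^2\ll T^2\,\frac{Q(2M)}M .
$$
Call $C$ \emph{bad} if $V_M(f_\pm;x)>T/\ell^2$ for some $x\in C$ and some choice of sign. The number of bad
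cubes of side $1/M$ is
\begin{equation}\label{bad}
\ll\ell^4Q(2M)/M,
\end{equation}
which is $\ll\ell^8\min(M,M^3/L^2)$ by Lemma \ref{main}. For fixed $2<s<3$, the sum of
$(\operatorname{diam}C)^s$ over all bad cubes with $M\le L^2$ is thus $O(\ell^8L^{1-s})$. This is
summable over $T=2^n$. So the set of $x$ which lie in a bad cube for infinitely many $n$ has
$s$-dimensional Hausdorff measure zero. For every other $x$, \eqref{crit} gives
$E_\al(\Omega+x,T)\ll T/\log\log T$.\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{t3}.}
Fix $0<a<b$; it is enough to consider radii in $[a,b]$. Take $\phi$ as above, supported in the unit
disc, and put $f_R=\one_{B(0,R)}*\phi_\kappa$. Then \eqref{crit} holds for $\Omega=B(0,R)$ with
$f_\pm=f_{R\pm\kappa}$. Let $X=\T^2\times[a/2,2b]$. By the Borel--Cantelli lemma along $T=2^n$, it
suffices to prove that for each $M\le L^2$,
\begin{equation}\label{goal}
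\operatorname{meas}\{(x,R)\in X:\ V_M(f_R;x)>T/\ell^2\}\ll\ell^{10}L^{-11/10}.
\end{equation}
By Cauchy's inequality and Parseval's identity, $\int_XV_M^2\ll T^2M^{-3}Q(2M)\ll T^2\ell^4M/L^2$.
This gives \eqref{goal} when $M\le L^{9/10}$.

Now let $L^{9/10}<M\le L^2$. The asymptotic formula for the Bessel function $J_1$ gives
$$
\widehat{\one_{B(0,R)}}(m)=\frac{R\,J_1(2\pi R|m|)}{|m|}
=\frac{R^{1/2}}{\pi|m|^{3/2}}\cos\Big(2\pi R|m|-\frac{3\pi}4\Big)+O(|m|^{-5/2}).
$$
The contribution of the error term to $V_M$ has mean square $\ll T^2M^{-5}Q(2M)\ll T^2\ell M^{-3}$, which is
acceptable in \eqref{goal}. In the main term we insert \eqref{high}. For each of the finitely many
relevant primes $p$, the $m$ with $x_m\in p^{\Z}$ form a cyclic group, so
$\lambda(u_m)\ll e^{-c'|m|}$ for some $c'>0$. Thus the last two terms of \eqref{high} contribute
$O(T/L)$ to $V_M$. What is left of $F_{k,M}(f_R;x)$ is
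$$
F_k^*(x,R)=R^{1/2}\sum_\pm c_\pm\,\mathcal W_{\pm R}h_k(x),\qquad
h_k(x)=\int_{I_k}S(t)\Phi(x-t\al)\,dt .
$$
Here the $c_\pm$ are absolute constants, $\mathcal W_R$ is the Fourier multiplier $e(R|\xi|)$, and
$$
\Phi(y)=\sum_m\psi(m/M)\,\widehat\phi(-\kappa m)\,\frac{m\cdot\al}{|m|^{3/2}}\,e(m\cdot y).
$$

We first bound $\|h_k\|_4$. The coefficients of $\Phi$ have the form $M^{-1/2}\psi_1(m/M)$, where
$\psi_1$ is supported in $\frac12\le|\xi|\le2$ and each of its derivatives is bounded uniformly in $M$ and $\kappa$. By
Poisson summation,
$$
\Phi(y)\ll M^{-1/2}\Psi(y),\qquad\text{where}\quad\Psi(y)=\sum_{n\in\Z^2}\frac{M^2}{(1+M|y+n|)^3}.
$$
We have $\int_{\T^2}\Psi\ll1$, and $\Psi$ varies by a bounded factor on any square of side $1/M$. Majorize such a
square by a product of Fej\'er kernels of degree $O(M)$ and use \eqref{Baker}. This shows that
the $t\in I_k$ for which $x-t\al$ lies in the square have measure
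$\ll HM^{-2}+L^{O(1)}\ll HM^{-2}$. Hence $\int_{I_k}\Psi(x-t\al)\,dt\ll H$ for all $x$. By
H\"older's inequality $|h_k(x)|^4\ll M^{-2}H^3\int_{I_k}S(t)^4\Psi(x-t\al)\,dt$, and so
\begin{equation}\label{h4}
\|h_k\|_4^4\ll M^{-2}H^3\int_{I_k}S(t)^4\,dt .
\end{equation}

The local smoothing theorem of Mockenhaupt, Seeger and Sogge \cite{MSS} implies that if $h\in L^4(\R^2)$ has
Fourier transform supported where $|\xi|\asymp M$, then
\begin{equation}\label{wave}
\int_{a/2}^{2b}\|\mathcal W_{\pm R}h\|_4^4\,dR\ll M^{2/3}\|h\|_4^4 .
\end{equation}
(They allow any exponent above $\frac12$ in place of $\frac23$, and Guth, Wang and Zhang \cite{GWZ} allow any positive
exponent.) The same bound holds on $\T^2$. Indeed, the kernel of $\mathcal W_{\pm R}$, smoothly cut off to
$|\xi|\asymp M$, is $O(|y|^{-3})$ for $|y|\ge4b$, by integration by parts. So when this operator is applied to a periodic $h$ and
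evaluated on $[0,1]^2$, we may truncate $h$ to $|y|\le4b+2$ at a cost of $O(\|h\|_{L^1(\T^2)})$.

By H\"older's inequality, \eqref{wave}, \eqref{h4} and \eqref{mom},
$$
\int_X\Big(\sum_k|F_k^*|\Big)^4\ll K^3M^{2/3}\sum_k\|h_k\|_4^4\ll T^4\ell^2M^{-4/3}\le T^4\ell^2L^{-6/5}.
$$
Now \eqref{goal} follows from Chebyshev's inequality.\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{t4}.}
For $u>0$ put $\Delta(u)=\sum_{0<\g\le T}e^{-iu\g}-T\lambda(u)$. For any $\al>0$, Parseval's
identity gives
\begin{equation}\label{Pars}
\EE_\al(T)^2=\frac1{\pi^2}\sum_{j\ge1}\frac{|\Delta(2\pi j\al)|^2}{j^2},\qquad
\GG_\al(T)^2=\frac{T^2}{\pi^2}\sum_{j\ge1}\frac{\lambda(2\pi j\al)^2}{j^2}.
\end{equation}
In particular $\GG_{\al_p}(T)^2\gg T^2(\log p)^2/p$, so it suffices to show that
\begin{equation}\label{primes}
\sum_{p\le P}\sum_{j\ge1}\Big|\frac{\Delta(j\log p)}{j\log p}\Big|^2\ll T^2 .
\end{equation}
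Let $J=PL^2$. The terms with $j>J$ are acceptable, because $\Delta(u)\ll TL$.

Put $z=T^{1/4}$ and write
$$
S(t)=-\frac1\pi\sum_{q<z}\frac{\sin(t\log q)}{\sqrt q}+S^*(t),
$$
where $q$ runs over primes. Selberg's approximation theorem \cite[Theorem 4]{Se} gives
$\int_Y^{2Y}S^*(t)^2dt\ll Y$ whenever $Y^{1/4}\le z\le Y^{1/3}$, that is, for $T^{3/4}\le Y\le T$. For $t\le T^{3/4}$ we have
trivially $S^*(t)\ll z^{1/2}$. Hence $\int_0^TS^*(t)^2dt\ll T$.

Let $u=j\log p$. Then $|u-\log q|\ge1/(2z)$ for every $q<z$, unless $j=1$ and $q=p$. Insert the
above formula for $S(t)$ into \eqref{parts}. When $j=1$, the term $q=p$ produces $T\lambda(u)$. Therefore
$$
\frac{\Delta(u)}u=i\int_0^TS^*(t)e^{-iut}\,dt+\one_{j\ge2}\,\frac{T}{2\pi jp^{j/2}}+O(z^{3/2}).
$$
The last two terms contribute $\ll T^2+PJT^{3/4}\ll T^2$ to \eqref{primes}. By the theorem of Baker and
W\"ustholz \cite{BW}, distinct pairs $(p,j)$, $(p',j')$ with $p,p'\le P$ and $j,j'\le J$ satisfy
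$$
|j\log p-j'\log p'|\ge\exp(-C\log p\,\log p'\,\log J)\ge\exp(-O(L^{3/4}))\ge1/T,
$$
with $C$ absolute. So by \eqref{LS} the first term contributes $\ll T\int_0^TS^*(t)^2dt\ll T^2$.\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{t5}.}
Fix a large $A$, and split the sum for $\EE_\al(T)^2$ in \eqref{Pars} according to the size of
$x_j=e^{u_j}$, where $u_j=2\pi j\al$.

Suppose $x_j\le T^{3/2}$. By RH and \eqref{Landau}, $\Delta(u_j)\ll Tjx_j^{-1/2}+T^{3/4}L^2$, and $\Delta(u_j)=o(T)$
for each fixed $j$. By dominated convergence these terms contribute $o(T^2)$.

Suppose $T^{3/2}<x_j\le T^A$. We use the argument of Heath-Brown and Goldston \cite{HG} in the form of
\cite[Lemma 1]{FSZ}. Let $\mathcal D(x,T)$ be the ratio of the two sides of \eqref{PC}. That lemma states that for fixed $B\ge1$,
$$
\frac1{T^2L}\Big|\sum_{0<\g\le T}x^{i\g}\Big|^2\ll\frac{1+\max|\mathcal D(x,t)|}B
+B\max\big|\mathcal D(xe^v,t)+\mathcal D(xe^{-v},t)-2\mathcal D(x,t)\big|,
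$$
with an absolute implied constant. The maxima are over $T/(BL)\le t\le T$ and $0\le v\le B^{-1}\log(BL)$. By \eqref{PC} the right side is
$O(1/B)+o(1)$ for $x=x_j$. As $B$ is arbitrary, $\Delta(u_j)=o(TL^{1/2})$ uniformly. Since $j\gg L$, these
terms also contribute $o(T^2)$.

Finally let $J\ge L$. By \cite[Theorem 1]{FSZ}, on RH every arc of length $1/J$ contains $O(T)$ of the
points $\al\g$. Using the Fej\'er kernel, and writing $\|y\|$ for the distance from $y$ to $\Z$, we get
$$
\sum_{j\le2J}\Big|\sum_{0<\g\le T}x_j^{i\g}\Big|^2\ll\sum_{0<\g,\g'\le T}
\min\Big(J,\frac1{J\|\al(\g-\g')\|^2}\Big)\ll JT^2L .
$$
Summing over dyadic $J\gg AL$, we find that the terms with $x_j>T^A$ contribute $O(T^2/A)$. Now let
$A\to\infty$.\qed

\section{General $L$-functions}

Let $F$ be a function of positive degree in the Selberg class, as defined in \cite[Section 3]{FSZ}, and write
$-F'/F(s)=\sum\Lambda_F(n)n^{-s}$. Thus $\Lambda_F$ is supported on prime powers, and $\Lambda_F(n)\ll n^\theta$ for some
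$\theta<\frac12$. The counting function of the non-trivial zeros satisfies $N_F(t+1)-N_F(t)\ll\log(t+2)$. Define $g_{F,\al}$ by
\eqref{g} with $\Lambda_F$ in place of $\Lambda$, and define $E_{F,\al}(\Omega,T)$ as in \eqref{E}. We
assume the density hypothesis under which the smooth formula \eqref{smooth} is extended to $F$ in \cite{FSZ}.

\medskip
\noindent{\bf Hypothesis $Z_F$.} There are $c_1,c_2>0$ such that, uniformly for $v\ge0$ and $T\ge2$, the number of zeros
of $F$ with $\beta>\frac12+v$ and $0<\g\le T$ is $O(T^{1-c_1v}(\log T)^{c_2})$.
\medskip

This holds for Dirichlet $L$-functions and for certain $L$-functions of cusp forms, by work of Selberg and
of Luo (see \cite{FSZ}). In any degree it follows from the Riemann Hypothesis for $F$. At the cost of one
more dimension, no analog of \eqref{mom} is needed.

\begin{theorem}\label{t6}
Assume Hypothesis $Z_F$. Let $r\ge4$, let $\al\in\R^r$ be logarithmic, and let $\Omega\subset\R^r$ be a convex body.

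\noindent{\rm(i)} For almost every $(\vartheta,x)\in SO(r)\times\R^r$ and every $\eps>0$,
$$
E_{F,\al}(\vartheta\Omega+x,T)\ll T(\log T)^{-1/2+\eps}.
$$

\noindent{\rm(ii)} If $\Omega$ is as in Theorem \ref{t2}, then $E_{F,\al}(\Omega+x,T)=o(T)$ for all $x$ outside a
set of Hausdorff dimension at most $3$.
\end{theorem}

\begin{proof}
Define $\sigma_k$ and $Q(M)$ as before, with $\lambda(u_m)$ replaced by the $m$th Fourier coefficient of
$g_{F,\al}$. These coefficients are summable because $\theta<\frac12$. The proof of \eqref{Gal} is valid for all
$M\le L^{r+2}$. The function $N_F(t+h)-N_F(t)$ is $O(L)$ on $[-1,T]$ and has integral $O(hTL)$ there, so \eqref{Gal} gives
\begin{equation}\label{GalF}
\|a\|_M^2\ll ML^2 .
\end{equation}
Taking $w_\rho=1$ we obtain $Q(M)\ll ML^2$.

By \cite[Lemma 2]{FSZ}, formula \eqref{Landau} holds for $F$, with $\Lambda_F$ in place of $\Lambda$, with $n_x$ an integer nearest to $x$, and with error
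term $O(x^2\log 2T+\log 2T/\log x)$. The functional equation again makes the zeros symmetric under
$\rho\mapsto1-\bar\rho$. So \eqref{low} remains true. Let $M\le L/\ell^{3/2}$. If $D$ is large
enough in terms of $r$, $c_1$ and $c_2$, Hypothesis $Z_F$ shows as before that the zeros with
$|\delta|>\eta=D\ell/L$ contribute $O(L^{-2})$ to $Q(M)$. By \eqref{GalF}, the other zeros contribute
$\ll(\eta M)^4ML^2$. Combining the two bounds, we have
$$
Q(M)\ll\min\Big(ML^2,\ \frac{M^5\ell^6}{L^2}\Big)\qquad(1\le M\le L^{r+2}).
$$

For $r\ge4$ the right side of \eqref{var} is now $O(\ell^7/L^2)$, and (i) follows as in Theorem \ref{t1}. By
\eqref{bad}, there are $\ll\ell^{10}\min(L^2,M^4/L^2)$ bad cubes of side $1/M$. For $3<s<4$ the sum of
$(\operatorname{diam}C)^s$ over all bad cubes is therefore $O(\ell^{10}L^{2-s})$. This is summable over $T=2^n$, and (ii)
follows as in Theorem \ref{t2}.
\end{proof}

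\end{document}
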